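\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\overline{B}}
\DeclareMathOperator{\av}{av}

\title{Sobolev smoothness of normally hyperbolic invariant manifolds\\
from rate conditions in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski and Zgliczy\'nski derive the existence and $C^k$ smoothness of a
normally hyperbolic manifold and its whiskers from topological conditions and
uniform bounds on the derivative of a map. We show that the rate conditions
responsible for smoothness are needed only in the mean. Suppose that the map is
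$C^\rho$ and that the $r$-th power of the tangential rate, divided by the normal
rate, decays exponentially in $L^p$, where $1<r<\rho$ and $1\le p\le\infty$. Then
the manifold has $r$ derivatives in $L^p$. The resulting threshold is exact for
every smooth, normally hyperbolic linear skew product over a torus with generic
forcing. For invariant circles of smooth maps, the hypotheses that gave $k$
continuous derivatives give $k+2$ integrable ones.
\end{abstract}

\section{Introduction}

This paper asks how many derivatives in $L^p$ a normally hyperbolic invariant
manifold (NHIM) inherits from bounds on the first derivative of the map. We start
from the non-perturbative theorem of Capi\'nski and Zgliczy\'nski \cite{CZ}. For a
$C^{k+1}$ map with covering conditions, backward cone conditions and rate
conditions of order $k$, it gives a $C^k$ NHIM with $C^k$ center-stable and
center-unstable manifolds. We keep the hypotheses of order zero, which produce the
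manifolds, and weaken those which make them smooth. The result has four features:
1) the rate conditions have to hold only in $L^p$, and the smoothness of the three
manifolds in \cite{CZ} follows from the case $p=\infty$; 2) no invertibility,
conformality or special inner dynamics is assumed; 3) every real order below the
smoothness of the map is allowed; 4) the threshold cannot be improved for any $p$.

The theorems of Fenichel \cite{Fen} and of Hirsch, Pugh and Shub \cite{HPS} give
$C^r$ manifolds when the normal rate dominates the $r$-th power of the tangential
rate along every trajectory. Uniform domination is also assumed in the versions for
non-invertible maps by Chaperon \cite{Cha}, Chen \cite{Chen} and MacDonald
\cite{Mac}. In the scale $C^r$ this cannot be avoided (see the example in
\cite{El}), so a single bad periodic orbit limits the conclusion. Without rate
conditions one obtains invariant sets that need not be manifolds \cite{CK,SC}. Our
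theorem goes past the $C^r$ threshold by weighing each trajectory by its volume.

Several results are close in spirit. Sobolev regularity for Anosov systems is
studied by de la Llave \cite{dlL} and by Guillarmou and de Poyferr\'e \cite{GP}, with
thresholds given by uniform rates. Stark \cite{St} obtains Whitney smoothness of
invariant graphs of skew products on sets of large measure from Lyapunov exponents.
Bedford \cite{Be} and D\'iaz, Gelfert, Gr\"oger and J\"ager \cite{DGGJ} express the
box dimension of nondifferentiable graphs over hyperbolic bases through a pressure,
which is akin to the case $p=1$, $r<1$. Generic optimality of H\"older thresholds for
Anosov splittings is due to Hasselblatt \cite{Ha}. We know of no earlier criterion in
the mean for the Sobolev smoothness of NHIMs.

The difficulty is that higher derivatives of $f^n$ involve products of the rates over
pieces of a trajectory. Such products can be exponentially larger than the rate over
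the whole trajectory, and $L^p$ norms of rates are not submultiplicative. We therefore
estimate no high derivatives of the manifold. We follow a ball of radius $\delta$ until
its size is $\delta^\varepsilon$, and show that up to that time the dynamics is close to
a polynomial of bounded degree. For polynomials, maxima are comparable with means.
The replacement of long iterates by Taylor polynomials on small sets goes back to Yomdin
\cite{Yo}. The description of trajectories by boundary data is that of Chaperon's
generating maps \cite{Cha}.

We work over a torus, as in the main theorem of \cite{CZ}. Exactness of the threshold is
proved for linear skew products, not for generic nonlinear maps, and we make no claim
at the critical order itself.

Section \ref{sec:pre} contains preliminaries and Section \ref{sec:main} the results.
The main theorem is proved in Sections \ref{sec:chains}--\ref{sec:nhim}. Section
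\ref{sec:explicit} derives its hypotheses from explicit inequalities, and Section
\ref{sec:opt} proves optimality. Section \ref{sec:num} returns to the rotating H\'enon
map. Three auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Norms are Euclidean, $m(A)=\min_{\|v\|=1}\|Av\|$, and $\av_\Omega F$ is the mean of $F$
over $\Omega$. For non-integer $\rho$, the class $C^\rho$ is the H\"older class. We write
$H^{r,p}$ for the Sobolev--Slobodeckij space of order $r$ over $L^p$, and set
$H^{r,\infty}=C^r$. Let
\[
\Delta_h^kw(\theta)=\sum_{l=0}^k(-1)^{k-l}\binom kl w(\theta+lh).
\]
We use the following fact on a torus, or on the product of a torus and a ball
\cite[Section 1.11]{Tr}. Let $k>r$. Every $w\in H^{r,p}$ satisfies
\begin{equation}\label{eq:besov}
\|\Delta^k_hw\|_{L^p}=O(\|h\|^r)\qquad\text{as }h\to0,
\end{equation}
where the norm is taken over the points at which the difference is defined. Conversely,
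a continuous function satisfying \eqref{eq:besov} belongs to $H^{r',p}$ for all
$0<r'<r$.

\subsection{Approximation by polynomials}

For a continuous function $F$ on a compact set $X$, let $E_k(F;X)$ be its uniform
distance from the polynomials of degree at most $k$. We omit $X$ when it is clear.

A \emph{$\delta$-body} is a compact convex set $\Omega$ of diameter at most $2\delta$
that contains a ball of radius $\delta/3$. Let $\Pi\ne0$ be a polynomial of degree at
most $k$, and let $\Omega'\subset\Omega$ be a ball of radius $\gamma\delta$. Then
\begin{gather}
\delta\max_\Omega\|D\Pi\|\le C\max_\Omega\|\Pi\|,\qquad
\max_\Omega\|\Pi\|\le C_\gamma\av_{\Omega'}\|\Pi\|,\label{eq:norms}\\
\big|\{\omega\in\Omega:\|\Pi(\omega)\|\le t\max_\Omega\|\Pi\|\}\big|
\le Ct^{1/k}|\Omega|.\label{eq:remez}
\end{gather}
The constants depend on $k$ and the dimensions. The bounds \eqref{eq:norms} follow from
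scaling and the equivalence of norms, and \eqref{eq:remez} is the Remez inequality of
\cite{BG}.

In the next two lemmas $k\ge1$, and $B$ is a closed ball of radius $t>0$.

\begin{lemma}\label{lem:comp}
Let $G:X\to B$ and $F:X\times B\to\R^d$ be continuous, with
$\|F(x,b)-F(x,b')\|\le Mt$ for all $x,b,b'$. With $C$ depending only on $k$ and the
dimensions,
\begin{align}
E_{k^2}\big(F(\cdot,G(\cdot))\big)&\le C\big(E_k(F)+ME_k(G)\big),\notag\\
\|F(x,b)-F(x,b')\|&\le C\big(E_k(F)+M\|b-b'\|\big).\label{eq:almostlip}
\end{align}
\end{lemma}

\begin{proof}
See Appendix \ref{app:comp}.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $B\subset\R^d$ and $t\le1$. Let $\Psi:X\times B\to\R^d$ be continuous, and $C^1$ in
$b$, with $\|\partial_b\Psi-K\|\le\tau$ for a constant matrix $K$, where $\|K\|\le q<1$
and $\tau\le(1-q)/2$. Let $G$ be a continuous solution of $G(x)=\Psi(x,G(x))$ with
values within $t/2$ of the center of $B$. For every $i$ there are $k'$ and $C$, depending
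only on $i,k,q$ and the dimensions, such that
\[
E_{k'}(G)\le C\big(E_k(\Psi)+\tau^i\big).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:fix}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Definitions and setup}

Let $\Lambda=(\R/\mathbb Z)^c$ and $D=\Lambda\times\B_u(R)\times\B_s(R)$, with points
$z=(\lambda,x,y)$. Let $f=(f_\lambda,f_x,f_y)$ be a map into
$\Lambda\times\R^u\times\R^s$ that is $C^\rho$ near $D$, for a real $\rho>1$. For a
fixed $L\in(0,1)$ we define the following functions on $D$:
\begin{align*}
\mu_{s,1}(z)&=\|\partial_yf_y\|+\tfrac1L\|\partial_{(\lambda,x)}f_y\|,&
\xi_{u,1}(z)&=m(\partial_xf_x)-\tfrac1L\|\partial_{(\lambda,y)}f_x\|,\\
\mu_{s,2}(z)&=\|\partial_yf_y\|+L\|\partial_yf_{(\lambda,x)}\|,&
\xi_{u,2}(z)&=m(\partial_xf_x)-L\|\partial_xf_{(\lambda,y)}\|,\\
\mu_{cs,1}(z)&=\|\partial_{(\lambda,y)}f_{(\lambda,y)}\|+L\|\partial_xf_{(\lambda,y)}\|,&
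\xi_{cu,1}(z)&=m(\partial_{(\lambda,x)}f_{(\lambda,x)})-L\|\partial_yf_{(\lambda,x)}\|.
\end{align*}
Without the argument $z$, each $\mu$ denotes the maximum over $D$ and each $\xi$ the
minimum. These numbers are the constants with the same names in \cite{CZ}.

\begin{definition}
We call $f$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\mu_{s,1}<\min(1,\xi_{cu,1})$ and $\max(1,\mu_{cs,1})<\xi_{u,1}$.
\item[(A2)] For all $(\lambda,y)\in\Lambda\times\B_s(R)$ and $x'\in\B_u(R)$, exactly one
$x\in\B_u(R)$ solves $f_x(\lambda,x,y)=x'$. It satisfies $\|f_y(\lambda,x,y)\|<R$, and
also $\|x\|<R$ if $\|y\|<R$.
\item[(A3)] For all $y\in\B_s(R)$ and $(\lambda',x')\in\Lambda\times\B_u(R)$, exactly one
$(\lambda,x)\in\Lambda\times\B_u(R)$ solves $f_{(\lambda,x)}(\lambda,x,y)=(\lambda',x')$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:CZ}
A map satisfying the covering conditions, the backward cone conditions and the rate
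conditions of order zero of \cite{CZ} is admissible.
\end{lemma}

\begin{proof}
See Appendix \ref{app:CZ}.
\end{proof}

Let $W^{cs}$, $W^{cu}$ and $\Lambda^*=W^{cs}\cap W^{cu}$ be the sets of points with an
infinite forward, backward and two-sided trajectory in $D$. The next lemma is essentially
known \cite{CZ,Cha}. We prove it in Section \ref{sec:chains}, along with estimates that
are needed later.

\begin{lemma}\label{lem:exist}
If $f$ is admissible, then $W^{cs}$, $W^{cu}$ and $\Lambda^*$ are the graphs of functions
\[
w^{cs}:\Lambda\times\B_s(R)\to\B_u(R),\qquad
w^{cu}:\Lambda\times\B_u(R)\to\B_s(R),\qquad
\chi:\Lambda\to B_u(R)\times B_s(R),
\]
with Lipschitz constants $L$, $L$ and $L'=\sqrt2L/\sqrt{1-L^2}$, and with H\"older
continuous derivatives. Each point of $W^{cu}$ has exactly one infinite backward trajectory
in $D$, and its predecessor is a $C^1$ function of the point.
\end{lemma}

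We shall also see that a trajectory $z_0,\dots,z_n$ in $D$ is determined by arbitrary data
$(\lambda_0,y_0,x_n)$, and a trajectory $z_{-n},\dots,z_0$ by arbitrary data
$(\lambda_0,x_0,y_{-n})$. For $z=(\lambda,x,y)$ we define the \emph{normal rates}
\[
a_n^+(z)=\max_{\|x_n\|\le R}\Big\|\frac{\partial x_0}{\partial x_n}(\lambda,y,x_n)\Big\|,
\qquad
a_n^-(z)=\max_{\|y_{-n}\|\le R}
\Big\|\frac{\partial y_0}{\partial y_{-n}}(\lambda,x,y_{-n})\Big\|.
\]
Both are computed from $Df^n$. The first matrix is the inverse of its $x$-block, and the
second is the Schur complement of its $(\lambda,x)$-block. The \emph{tangential rates} on
a manifold $W$ are
\[
b_n^\pm(z)=\big\|D(f|_W)^{\pm n}(z)\big\|.
\]
Here $W$ is $W^{cs}$ or $\Lambda^*$ for the sign $+$, and $W^{cu}$ or $\Lambda^*$ for the
sign $-$.

\begin{definition}
The \emph{forward} (sign $+$) or \emph{backward} (sign $-$) \emph{mean rate condition of
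order $(r,p)$} holds on $W$ if, for the volume measure of $W$,
\begin{equation}\label{eq:mean}
\limsup_{n\to\infty}\big\|a_n^\pm\,(b_n^\pm)^r\big\|_{L^p(W)}^{1/n}<1.
\end{equation}
\end{definition}

\begin{remark}\label{rem:interval}
By Section \ref{sec:chains} we have $a_n\le\alpha^n$ and $b_n\le C\beta^n$, with
$\alpha<1$ and $\alpha\beta<1$. So \eqref{eq:mean} holds for $r=1$, and it survives a
small increase of $r$. If the upper limit is at most $1$ for some $r$, then
\eqref{eq:mean} holds for all $1\le r'<r$, because
$a_nb_n^{r'}=(a_nb_n^r)^{r'/r}a_n^{1-r'/r}$. Thus the orders $r\ge1$ satisfying
\eqref{eq:mean} form an interval $[1,r^\pm(p))$.
\end{remark}

\subsection{The main theorem}

\begin{theorem}[Main result]\label{th:main}
Let $f$ be an admissible $C^\rho$ map, $1<r<\rho$ and $1\le p\le\infty$.
\begin{enumerate}
\item If the forward mean rate condition of order $(r,p)$ holds on $W^{cs}$, then
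$w^{cs}\in H^{r,p}$.
\item If the backward mean rate condition of order $(r,p)$ holds on $W^{cu}$, then
$w^{cu}\in H^{r,p}$.
\item If both mean rate conditions of order $(r,p)$ hold on $\Lambda^*$, then
$\chi\in H^{r,p}$.
\end{enumerate}
\end{theorem}

The hypotheses can be verified from an enclosure of $Df$, with no knowledge of the
manifolds. Let $J_-(z)$ and $J_+(z)$ be the minimum and the maximum of
$|\det(\partial_\lambda f_\lambda(z)+\partial_{(x,y)}f_\lambda(z)K)|$ over the matrices
with $\|K\|\le L'$.

\begin{theorem}\label{th:explicit}
Let $f$ be admissible. All the mean rate conditions in Theorem \ref{th:main} hold in each
of the following cases.
\begin{enumerate}
\item[(a)] For all $z\in D$, with $J_\pm^{1/p}=1$ if $p=\infty$,
\[
\mu_{cs,1}(z)^r<\xi_{u,2}(z)\,J_-(z)^{1/p},\qquad
\mu_{s,2}(z)\,J_+(z)^{1/p}<\xi_{cu,1}(z)^r.
\]
\item[(b)] $c=1$ and $r\le r_0+1/p$, where $r_0\ge1$ satisfies
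$\mu_{cs,1}^{r_0}<\xi_{u,2}$ and $\mu_{s,2}<\xi_{cu,1}^{r_0}$.
\end{enumerate}
\end{theorem}

A particular manifold can be smooth by accident, so a converse has to concern families of
maps. Let $g$ be a $C^\infty$ diffeomorphism of $\Lambda$, and let $U$ and $S$ be
$C^\infty$ matrix functions with $\max\|S\|<\min m(Dg)$ and $\max\|Dg\|<\min m(U)$.
Consider
\begin{equation}\label{eq:skew}
f_\phi(\lambda,x,y)=\big(g(\lambda),\ U(\lambda)x+\phi_x(\lambda),\
S(\lambda)y+\phi_y(\lambda)\big).
\end{equation}
For small $R$, this map is admissible for all $\phi$ in a $C^1$ neighbourhood
$\mathcal U$ of zero in $C^\infty(\Lambda,\R^{u+s})$.

\begin{theorem}\label{th:opt}
For the family \eqref{eq:skew}, the numbers $r^\pm(p)$ depend neither on
$\phi\in\mathcal U$ nor on the choice of $W$. For every $p\in[1,\infty]$ and all
$\phi\in\mathcal U$ outside a meagre subset of $C^\infty$,
\[
\sup\{r:w^{cs}\in H^{r,p}\}=r^+(p),\qquad \sup\{r:w^{cu}\in H^{r,p}\}=r^-(p),
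\]
and $\sup\{r:\chi\in H^{r,p}\}=\min(r^+(p),r^-(p))$.
\end{theorem}

\subsection{Comments on the conditions and examples}

The rate conditions of order $k$ in \cite{CZ} contain the inequalities
$\mu_{cs,1}^{k+1}<\xi_{u,2}$ and $\mu_{s,2}<\xi_{cu,1}^{k+1}$. For a $C^{k+1}$ map, the case
$p=\infty$ therefore gives $C^r$ manifolds for every $r<k+1$, in agreement with the
classical theory. The new information is for $p<\infty$. If $c=1$ and $\rho>k+2$, the same
inequalities give $H^{k+2,1}$. The smoothness of the individual stable and unstable fibers
is not limited by the order of the rate conditions, and we do not discuss them.

The maximum in $a_n^\pm(z)$ runs over trajectories whose points $z_0$ are exponentially
close to one another. For the maps \eqref{eq:skew} it can be dropped. We do not claim that
it can be dropped in general.

\begin{example}
In \eqref{eq:skew} let $s=1$, $\nu>1$ and $m(Dg)\ge1/\nu$, with $g(\lambda)=\lambda/\nu$
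on a ball around $0$. Let $S$ be supported in this ball, with $0\le S\le\nu^{-r_0}$ and
$S=\nu^{-r_0}$ near $0$, where $r_0>1$. Then $a_n^-$ lives on a ball of radius comparable
to $\nu^{-n}$, and the norm in \eqref{eq:mean} is comparable to $\nu^{n(r-r_0-c/p)}$. Hence
\[
r^-(p)=r_0+c/p.
\]
For $r_0<2$, the generic $W^{cu}$ is not $C^2$, yet it has $c+1$ integrable derivatives.
For $c=1$ we see that the gain $1/p$ in Theorem \ref{th:explicit}(b) is the best possible.
\end{example}

\begin{example}
Let $g$ be an area preserving Anosov diffeomorphism of the two-torus, with unstable
Jacobian $J^u$, and let $U=\xi$ be a large constant. By the volume lemma \cite{Bo},
$r^+(p)$ is the root of
\[
P_{\mathrm{top}}\big((rp-1)\log J^u\big)=p\log\xi,
\]
where $P_{\mathrm{top}}$ is the topological pressure. For $p<\infty$ this root exceeds
$r^+(\infty)$, unless the area has the largest Lyapunov exponent among invariant measures.
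Here $J_\pm=1$, so this gain is seen by Theorem \ref{th:main} but not by Theorem
\ref{th:explicit}.
\end{example}

\section{Chains}\label{sec:chains}

For fixed $y$ and $x'$, let $x(\lambda)$ be the solution in (A2). The map
$\lambda\mapsto f_\lambda(\lambda,x(\lambda),y)$ is a diffeomorphism of $\Lambda$, by (A3)
and since $\xi_{cu,1}>0$. Hence $f$ induces an automorphism of the fundamental group. We
lift $f$ to $\R^c\times\B_u(R)\times\B_s(R)$. Then (A2) and (A3) hold for the lift, and a
trajectory lifts uniquely once we lift any one of its points.

We treat both time directions together, and write $z=(\theta,v)\in\Theta\times V$.
\begin{itemize}
\item In the \emph{forward case}, $\theta=(\lambda,y)$, $v=x$, $\alpha=1/\xi_{u,1}$ and
$\beta=\mu_{cs,1}$. A \emph{chain} is a sequence in $\Theta\times V$ with
$z_{j+1}=f(z_j)$.
\item In the \emph{backward case}, $\theta=(\lambda,x)$, $v=y$, $\alpha=\mu_{s,1}$ and
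$\beta=1/\xi_{cu,1}$. A chain satisfies $z_j=f(z_{j+1})$.
\end{itemize}
Enlarging the constants if needed, we have $0<\alpha<1\le\beta$ and $q:=\alpha\beta<1$.
Consecutive tangent vectors $(\dot\theta,\dot v)$, $(\dot\theta',\dot v')$ along a chain
satisfy
\begin{align*}
\|\dot v\|&\le\max(L\|\dot\theta\|,\alpha\|\dot v'\|),&
L\|\dot\theta'\|&\le\beta\max(L\|\dot\theta\|,\|\dot v\|)&&\text{(forward)},\\
\|\dot v\|&\le\alpha\max(L\|\dot\theta'\|,\|\dot v'\|),&
L\|\dot\theta'\|&\le\max(\beta L\|\dot\theta\|,\|\dot v'\|)&&\text{(backward)}.
\end{align*}
In this section and the next, we multiply the coordinate $\theta$ by $L$ in the forward
case and by $qL$ in the backward case. Both lines then give
\begin{equation}\label{eq:onestep}
\max\big(\|\dot v\|,\ \|\dot\theta'\|/\beta\big)\le
\max\big(\|\dot\theta\|,\ \alpha\|\dot v'\|\big).
\end{equation}

\begin{lemma}\label{lem:chains}
For $n\ge1$ and $(\theta,v)\in\Theta\times V$ there is a unique chain $z_0,\dots,z_n$ with
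$\theta_0=\theta$ and $v_n=v$. Write
\[
\theta_n=P_n(\theta,v),\qquad v_0=Q_n(\theta,v).
\]
There is $\Gamma>1$ such that the $C^{\rho-1}$ norms of $DP_n$ and $DQ_n$ are at most
$\Gamma^n$. Differences of two chains, and tangent vectors along a chain, satisfy
\begin{equation}\label{eq:chain}
\|\Delta v_j\|\le\max\big(\beta^j\|\Delta\theta_0\|,\alpha^{n-j}\|\Delta v_n\|\big),\qquad
\|\Delta\theta_j\|\le\max\big(\beta^j\|\Delta\theta_0\|,q\alpha^{n-j}\|\Delta v_n\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The maps $P_1,Q_1$ exist by (A2) and (A3), and are $C^\rho$ by the implicit function
theorem. Their domain is convex, so \eqref{eq:onestep} also holds for differences.

A chain with the given data is a solution of
\[
\theta_{j+1}=P_1(\theta_j,v_{j+1}),\qquad v_j=Q_1(\theta_j,v_{j+1}).
\]
This is a fixed point problem for the pairs $(\theta_j,v_{j+1})$, $0\le j<n$. Put
$e_j=\max(\|\Delta\theta_j\|,\alpha\|\Delta v_{j+1}\|)$. In the norm
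$\max_j(\alpha/\beta)^{j/2}e_j$ the problem is a contraction with constant $\sqrt q$. This
gives existence, uniqueness and smoothness. The weighted norm is within a factor $e^{O(n)}$
of the maximum norm, so differentiating the fixed point equation gives the bound $\Gamma^n$.

For two chains, put also $e_{-1}=\|\Delta\theta_0\|/\beta$ and $e_n=\|\Delta v_n\|$. Then
$\|\Delta v_j\|\le e_j$ and $\|\Delta\theta_j\|\le\beta e_{j-1}$, hence
$e_j\le\max(\beta e_{j-1},\alpha e_{j+1})$ for $0\le j<n$. We substitute this inequality into
itself repeatedly. A step to the left and a step to the right together contribute $q<1$, so
$e_j\le\max(\beta^{j+1}e_{-1},\alpha^{n-j}e_n)$. This gives \eqref{eq:chain}. The argument for
tangent vectors is the same.
\end{proof}

In this notation $a_n(\theta)=\max_v\|\partial_vQ_n(\theta,v)\|\le\alpha^n$.

\begin{proof}[Proof of Lemma \ref{lem:exist}]
By \eqref{eq:chain}, two chains of length at least $n$ with the same $\theta_0$ differ by
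$O(\alpha^{n-j})$ at time $j$. So each $\theta$ starts exactly one infinite chain. We write it
as $(T^j\theta,w(T^j\theta))$. By uniqueness $w$ is periodic in $\lambda$, and it is the
function $w^{cs}$ or $w^{cu}$. By \eqref{eq:chain}, $w$ is $1$-Lipschitz and $T$ is
$\beta$-Lipschitz. We have
\begin{equation}\label{eq:inv}
w(\theta)=Q_n(\theta,w(T^n\theta)),\qquad T^n\theta=P_n(\theta,w(T^n\theta)).
\end{equation}
By (A2) and compactness, $(T\theta,w(T\theta))$ stays at a positive distance from the boundary
of $\Theta\times V$.

Applying \eqref{eq:chain} to tangent vectors with $\dot v_n=0$, we get
$\|\partial_\theta Q_n(\theta,v)-\partial_\theta Q_j(\theta,v_j)\|\le q^j$. Thus for
$n'\ge n\ge j$ and all $v,v'$,
\[
\|\partial_\theta Q_n(\theta,v)-\partial_\theta Q_{n'}(\theta,v')\|
\le2q^j+C\Gamma^j\alpha^{(n-j)\min(1,\rho-1)}.
\]
Take for $j$ a small fixed fraction of $n$. It follows that $w$ is $C^1$ and that, for some
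$q_1\in[q,1)$,
\begin{equation}\label{eq:C1}
\|\partial_\theta Q_n(\theta,v)-Dw(\theta)\|\le Cq_1^n .
\end{equation}
Since $\partial_\theta Q_n$ has H\"older constant $O(\Gamma^n)$, the derivative $Dw$ is H\"older.
By \eqref{eq:inv} and the implicit function theorem, $T$ is $C^1$.

Finally, in the original coordinates, $(\lambda,x,y)\in\Lambda^*$ if and only if $(x,y)$ is a
fixed point of
\begin{equation}\label{eq:Xi}
\Xi(\lambda,x,y)=\big(w^{cs}(\lambda,y),w^{cu}(\lambda,x)\big).
\end{equation}
This is a contraction in $(x,y)$ with constant $L$, which gives $\chi$ and its smoothness. Adding
the squares of the Lipschitz inequalities for $w^{cs}$ and $w^{cu}$ gives the constant $L'$.
\end{proof}

\section{Local approximation}\label{sec:local}

The following estimate is the core of the proof. For $W^{cs}$ and $W^{cu}$ we use it with
$\sigma=\hat\sigma=\mathrm{id}$. The general form is needed for $\Lambda^*$.

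\begin{proposition}\label{prop:local}
Let $1<r<\rho$ and $0<\varepsilon<1$. There is $\gamma>0$ such that, for all $k_0$ and $C_0$,
there are $k\ge k_0$ and $C$ for which the following holds when $\delta$ is small. Let $\Omega$ be
a $\delta$-body. Let $\hat\sigma:\Omega\to\Theta$ be $C^1$ with $\|D\hat\sigma\|\le C_0$, and let
$\sigma:\Omega\to\Theta$ be a polynomial of degree at most $k_0$ with
$e:=\max\|\sigma-\hat\sigma\|\le C_0\delta$. Then
\[
E_k(w\circ\sigma;\Omega)\le C\delta^\gamma e+C\delta^{r-\varepsilon}
\Big(1+\sup_{n\ge1}\av_\Omega\big[(a_n\circ\hat\sigma)\,\|D(T^n\circ\hat\sigma)\|^r\big]\Big).
\]
\end{proposition}

We first fix the scales. Put $\eta=\delta^{\varepsilon/r}$ and $\kappa=\min(1,\rho-r)$. Let $\ell$
be the largest integer with
\begin{equation}\label{eq:ell}
(\Gamma\beta^\rho)^\ell\le\eta^{-\kappa/2}.
\end{equation}
Up to rounding, $\ell$ is proportional to $\log(1/\delta)$. So we can fix $\gamma>0$, independent
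of $k_0$ and $C_0$, with $q_1^\ell\le\delta^{2\gamma}$. All constants, and all $o(\cdot)$ as
$\delta\to0$, are uniform in $\Omega,\sigma,\hat\sigma$.

Fix $\bar\theta\in\sigma(\Omega)$ and let
\[
d_n=\max_{\omega\in\Omega}\|T^n\sigma(\omega)-T^n\bar\theta\|.
\]
Then $d_0\le C\delta<\eta$ and $d_{n+\ell}\le\beta^\ell d_n$. Let $N$ be the first positive multiple
of $\ell$ for which
\[
d_N\ge\eta\qquad\text{or}\qquad\alpha^Nd_N\le\delta^r.
\]
The ratio $N/\ell$ is bounded independently of $\delta$. In the rest of the section
$n\in\{\ell,2\ell,\dots,N\}$, so $d_n\le\beta^\ell\eta\le\eta^{1/2}$. The balls
\[
V_n=\B\big(w(T^n\bar\theta),4d_n\big),\qquad\Theta_n=\B\big(T^n\bar\theta,6d_n\big)
\]
lie in $V$ and $\Theta$. By \eqref{eq:chain} and \eqref{eq:inv}, $P_n$ maps
$\sigma(\Omega)\times V_n$ into $\Theta_n$. We write $E_k(P_n)$ and $E_k(Q_n)$ for the approximation
errors of $P_n(\sigma(\omega),v)$ and $Q_n(\sigma(\omega),v)$ on $\Omega\times V_n$. Finally, let
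\[
M_n=\frac1{d_n}\max_{\omega\in\Omega,\ v,v'\in V_n}
\|Q_n(\sigma(\omega),v)-Q_n(\sigma(\omega),v')\|\le8\alpha^n,\qquad
\Sigma=\delta^r+\max_nM_nd_n^r.
\]
Only $d_N$ can vanish, and in that case we set $M_N=0$.

\begin{lemma}\label{lem:poly}
There are $k$ and $C$, independent of $\delta$, such that for all these $n$
\[
\mathcal E_n:=E_k(Q_n)+M_nE_k(P_n)\le C\eta^{\kappa/2}\Sigma.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The degree and the constant grow at each step. The number of steps is
bounded, so we omit the degree from the notation. For $n=\ell$, the Taylor formula and
\eqref{eq:ell} give
\[
\mathcal E_\ell\le C\Gamma^\ell(\beta^\ell\delta)^\rho\le C\eta^{\kappa/2}\delta^r.
\]

Let $n'=n+\ell\le N$, so that $0<d_n<\eta$, and put $t_n=\eta^{\kappa/2}(d_n^r+\delta^r)$. The set
$\Theta_n\times V_{n'}$ has diameter $O(\beta^\ell d_n)$. By \eqref{eq:ell}, the maps $P_\ell$ and
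$Q_\ell$ are within $Ct_n$ of their Taylor polynomials on this set.

For $(\omega,v')\in\Omega\times V_{n'}$ consider the chain with $\theta_0=\sigma(\omega)$ and
$v_{n'}=v'$. Denote its $n$-th point by $(F,G)$, a function of $(\omega,v')$. Then
\begin{equation}\label{eq:glue}
F=P_n(\sigma,G),\quad G=Q_\ell(F,v'),\quad
Q_{n'}(\sigma,v')=Q_n(\sigma,G),\quad P_{n'}(\sigma,v')=P_\ell(F,v').
\end{equation}
Comparison with the infinite chain from $\sigma(\omega)$ gives
\[
\|G-w(T^n\sigma(\omega))\|\le5\alpha^\ell d_{n'}\le5q^\ell d_n\le d_n.
\]
Hence $G$ is within $2d_n$ of the center of $V_n$. It is a fixed point of
\[
v\mapsto\Psi(\omega,v',v)=Q_\ell\big(P_n(\sigma(\omega),v),v'\big),\qquad v\in V_n.
\]
By Lemma \ref{lem:comp} we have $E(\Psi)\le C(E(P_n)+t_n)$.

The derivative $\partial_v\Psi=\partial_\theta Q_\ell\,\partial_vP_n$ has norm at most $q$. We check
that it is almost constant. Its first factor varies by at most
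$C\Gamma^\ell(\beta^\ell\eta)^\kappa\le C\eta^{\kappa/2}$. For the second, tangent vectors with
$\dot\theta_0=0$ have $\|\dot\theta_{n-\ell}\|\le\alpha^\ell\|\dot v_n\|$, so
\[
\|\partial_vP_n(\sigma(\omega),v)-\partial_vP_\ell(\theta_{n-\ell},v)\|\le q^\ell.
\]
The point $\theta_{n-\ell}$ is within $5d_n$ of $T^{n-\ell}\sigma(\omega)$. So $(\theta_{n-\ell},v)$
ranges over a set of diameter $O(\eta)$, on which $\partial_vP_\ell$ varies by at most
$C\eta^{\kappa/2}$. Lemma \ref{lem:fix} therefore applies with $\tau=C(q^\ell+\eta^{\kappa/2})$. As
$\tau$ is bounded by a positive power of $\delta$, a fixed $i$ gives $\tau^i\le t_n$. Hence
\[
E(G)\le C(E(P_n)+t_n).
\]
By Lemma \ref{lem:comp} and \eqref{eq:glue}, the same bound holds for $E(F)$, and
\begin{equation}\label{eq:step}
E(Q_{n'})\le C(\mathcal E_n+M_nt_n),\qquad E(P_{n'})\le C\beta^\ell(E(P_n)+t_n).
\end{equation}

It remains to compensate for the factor $\beta^\ell$. As $v'$ ranges over $V_{n'}$, the point $G$ moves
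by at most $8\alpha^\ell d_{n'}$. So \eqref{eq:almostlip} gives
\[
M_{n'}d_{n'}\le C\big(E(Q_n)+\alpha^\ell M_nd_{n'}\big).
\]
If $d_{n'}>0$, we multiply by $E(P_{n'})/d_{n'}$. In the first term we use $E(P_{n'})\le6d_{n'}$, and in
the second we use \eqref{eq:step} and $\alpha\beta<1$. In all cases
$\mathcal E_{n'}\le C(\mathcal E_n+M_nt_n)$. Since $M_nt_n\le8\eta^{\kappa/2}\Sigma$, the induction is
complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
In \eqref{eq:inv}, with $n=N$, freeze the second argument of $Q_N$ at the center of $V_N$. This gives
\[
E_k(w\circ\sigma)\le C\Sigma+M_Nd_N.
\]
Choose $n$ that maximizes $M_nd_n^r$. If $d_N<\eta$, then $M_Nd_N\le8\delta^r$. Otherwise
$d_N\ge\max(\eta,d_n)$, and so $M_Nd_N\le M_nd_n^r\max(\eta,d_n)^{1-r}$. Since
$\eta^{1-r}\le\delta^{-\varepsilon}$, we are done if $M_nd_n^r\le\delta^r$.

In the remaining case $\Sigma\le2M_nd_n^r$, so
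\begin{equation}\label{eq:min}
E_k(w\circ\sigma)\le C\min\big(M_nd_n,\ \delta^{-\varepsilon}M_nd_n^r\big).
\end{equation}
Moreover, Lemma \ref{lem:poly} gives
\begin{equation}\label{eq:small}
E_k(Q_n)=o(M_nd_n),\qquad E_k(P_n)=o(d_n).
\end{equation}
By \eqref{eq:min} we may assume that $M_nd_n>\delta^\gamma e$. Since $M_n\le8\alpha^n$ and
$q^n\le q_1^n\le\delta^{2\gamma}$, this implies
\begin{equation}\label{eq:small2}
q_1^ne=o(M_nd_n),\qquad\beta^ne=o(d_n).
\end{equation}
We now find a ball on which both rates are large.

Take $v,v'$ that realize the maximum in $M_n$. By \eqref{eq:C1}, the function
$Q_n(\cdot,v)-Q_n(\cdot,v')$ has Lipschitz constant $O(q_1^n)$. By \eqref{eq:small} and
\eqref{eq:small2}, the function $Q_n(\hat\sigma,v)-Q_n(\hat\sigma,v')$ is within $o(M_nd_n)$ of a
polynomial of degree at most $k$, and its norm has maximum $(1+o(1))M_nd_n$. By \eqref{eq:norms} its norm
is at least $M_nd_n/2$ on a ball $\Omega'\subset\Omega$ of radius at least $\delta/C$. As
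$\|v-v'\|\le8d_n$, we obtain
\begin{equation}\label{eq:alarge}
a_n\circ\hat\sigma\ge M_n/16\qquad\text{on }\Omega'.
\end{equation}

Let $Z=T^n\circ\hat\sigma$. By \eqref{eq:small2} it is within $o(d_n)$ of $T^n\circ\sigma$. Fix
$\omega'\in\Omega'$. Then $w(Z(\omega'))\in V_n$, and the function
\[
Y(\omega)=P_n\big(\hat\sigma(\omega),w(Z(\omega'))\big)-Z(\omega')
\]
is within $o(d_n)$ of a polynomial of degree at most $k$. Since $P_n$ is $q$-Lipschitz in $v$,
\eqref{eq:inv} gives
\[
(1-q)\|Z(\omega)-Z(\omega')\|\le\|Y(\omega)\|\le2\|Z(\omega)-Z(\omega')\|.
\]
Hence $\max_\Omega\|Y\|\ge(1-q)d_n/3$. By \eqref{eq:norms} it follows that
$d_n\le C\av_{\Omega'}\|Z-Z(\omega')\|$. We average over $\omega'$ and use the Poincar\'e inequality, to get
$d_n\le C\delta\av_{\Omega'}\|DZ\|$. By \eqref{eq:alarge} and the Jensen inequality,
\[
M_nd_n^r\le C\delta^r\av_\Omega\big[(a_n\circ\hat\sigma)\|DZ\|^r\big].
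\]
Together with \eqref{eq:min}, this proves the proposition.
\end{proof}

\section{Center-stable and center-unstable manifolds}

\begin{proof}[Proof of Theorem \ref{th:main}, parts 1 and 2]
By Remark \ref{rem:interval}, the mean rate condition holds for some $r_1\in(r,\rho)$. So the function
$\Phi=1+\sum_na_nb_n^{r_1}$ belongs to $L^p$. Choose $\varepsilon<\min(1,r_1-r)$.

For small $\delta$ the set $\Omega_\theta=\Theta\cap\B(\theta,\delta)$ is a $\delta$-body. Proposition
\ref{prop:local}, with $\sigma=\hat\sigma=\mathrm{id}$, gives
\[
E_k(w;\Omega_\theta)\le C\delta^{r_1-\varepsilon}\av_{\Omega_\theta}\Phi,
\]
and we may assume $k>r_1$. For $\delta=(k+1)\|h\|$ we have
$\|\Delta_h^{k+1}w(\theta)\|\le2^{k+1}E_k(w;\Omega_\theta)$. Averaging is bounded on $L^p$, so
$\|\Delta_h^{k+1}w\|_{L^p}\le C\|h\|^{r_1-\varepsilon}$. By \eqref{eq:besov}, $w\in H^{r,p}$.
\end{proof}

\section{Normally hyperbolic manifold}\label{sec:nhim}

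Restricting a Sobolev function to a submanifold costs derivatives. So we cannot obtain $\chi$ by
intersecting the two whiskers, and we use Proposition \ref{prop:local} along $\Lambda^*$ instead.

\begin{proof}[Proof of Theorem \ref{th:main}, part 3]
Choose $r_1$ and $\varepsilon$ as above, so that
\[
\Phi=1+\sum_n\big(a_n^+(b_n^+)^{r_1}+a_n^-(b_n^-)^{r_1}\big)
\]
belongs to $L^p(\Lambda^*)$. We regard $\Phi$ as a function of $\lambda$. Let $\Omega=\B(\bar\lambda,\delta)$,
and let $\Pi$ be a polynomial of degree at most $k_0\ge1$ with
\[
e=\max_\Omega\|\chi-\Pi\|=E_{k_0}(\chi;\Omega)\le L'\delta.
\]
For small $\delta$ it takes values in $\B_u(R)\times\B_s(R)$. Let $K$ be the derivative of the map $\Xi$ from
\eqref{eq:Xi} with respect to $(x,y)$ at $(\bar\lambda,\chi(\bar\lambda))$, so that $\|K\|\le L<1$. We have
$\chi=\Xi(\cdot,\chi)$, and $D\Xi$ is H\"older with some exponent $\gamma'$. Therefore
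\[
(\mathrm{id}-K)\chi=\Xi(\cdot,\Pi)-K\Pi+O(\delta^{\gamma'}e)\qquad\text{on }\Omega.
\]
We apply Proposition \ref{prop:local} to the two components of $\Xi(\cdot,\Pi)$. In the forward case we take
$\sigma=(\lambda,\Pi_y)$ and $\hat\sigma=(\lambda,\chi_y)$. In the backward case we take
$\sigma=(\lambda,\Pi_x)$ and $\hat\sigma=(\lambda,\chi_x)$. In each case $\|D(T^n\circ\hat\sigma)\|\le Cb_n^\pm$,
where the tangential rates are those of $\Lambda^*$. With $\gamma''=\min(\gamma,\gamma')$ we obtain
\[
E_k(\chi;\Omega)\le C\delta^{\gamma''}E_{k_0}(\chi;\Omega)+C\delta^{r_1-\varepsilon}\av_\Omega\Phi .
\]
The exponent $\gamma''$ does not depend on $k_0$. We can thus apply this inequality $\lceil r_1/\gamma''\rceil$
times, with increasing degrees. For some $k$ this gives
$E_k(\chi;\Omega)\le C\delta^{r_1-\varepsilon}\av_\Omega\Phi$, and we conclude as in the previous section.
\end{proof}

\section{Explicit conditions}\label{sec:explicit}

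\begin{proof}[Proof of Theorem \ref{th:explicit}]
We use the original coordinates. For tangent vectors along a chain, put
$\mathcal N_j=\|\dot v_j\|-L\|\dot\theta_j\|$. The inequalities $\mu_{cs,1}(z)<\xi_{u,1}(z)$ and
$\mu_{s,1}(z)<\xi_{cu,1}(z)$ can be rewritten as
\[
\|\partial_\theta f_\theta\|+\tfrac1L\|\partial_\theta f_v\|<\xi_{u,2}(z)\quad\text{(forward)},\qquad
\mu_{s,2}(z)<m(\partial_\theta f_\theta)-\tfrac1L\|\partial_\theta f_v\|\quad\text{(backward)}.
\]
By the triangle inequality they give $\mathcal N_{j+1}\ge\xi_{u,2}(z_j)\mathcal N_j$ and
$\mathcal N_j\le\mu_{s,2}(z_{j+1})\mathcal N_{j+1}$, respectively. Taking $\dot\theta_0=0$, we find
\begin{equation}\label{eq:aprod}
a_n^+\le\max\prod_{j=0}^{n-1}\xi_{u,2}(z_j)^{-1},\qquad a_n^-\le\max\prod_{j=1}^n\mu_{s,2}(z_j),
\end{equation}
where the maxima are over the chains with the given $\theta_0$. Vectors tangent to the graph of $w$ satisfy
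$\|\dot v\|\le L\|\dot\theta\|$. So along the infinite chain
\begin{equation}\label{eq:bprod}
b_n^+\le C\prod_{j=0}^{n-1}\mu_{cs,1}(z_j),\qquad b_n^-\le C\prod_{j=1}^n\xi_{cu,1}(z_j)^{-1}.
\end{equation}

By a \emph{slice} we mean $\Lambda^*$, or a set $\{y=\mathrm{const}\}$ in $W^{cs}$, or a set
$\{x=\mathrm{const}\}$ in $W^{cu}$. It is parameterized by $\lambda$. Let $g_n(\lambda)$ be the
$\lambda$-coordinate of the $n$-th point of the infinite chain starting on the slice. By (A1), the cone
$\|\dot y\|\le L\|(\dot\lambda,\dot x)\|$ is forward invariant, and $Df$ annihilates no nonzero vector in it. The cone
$\|\dot x\|\le L\|(\dot\lambda,\dot y)\|$ is backward invariant. Therefore the iterates of a nonzero vector tangent to
the slice are nonzero and lie in both cones, which gives $\|(\dot x,\dot y)\|\le L'\|\dot\lambda\|$. So $g_n$ is a local
diffeomorphism of $\Lambda$. It has degree $\pm1$, and hence
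\begin{equation}\label{eq:vol}
\int_\Lambda|\det Dg_n|\,d\lambda=1 .
\end{equation}

(a) Add a small positive constant to $\mu_{s,2}(z)$, keeping the strict inequality. The logarithms of the factors in
\eqref{eq:aprod} are then H\"older. The chains in question differ by $O(\alpha^{n-j})$ at time $j$, so up to a
constant we may evaluate the products along the infinite chain. Also, $|\det Dg_n|$ is at least the product of the
$J_-(z_j)$ in the forward case, and of the $1/J_+(z_j)$ in the backward case. The hypothesis and \eqref{eq:bprod} now
give $a_nb_n^r\le C\vartheta^n|\det Dg_n|^{1/p}$ for some $\vartheta<1$. We conclude by \eqref{eq:vol} and Fubini's
theorem.

(b) By \eqref{eq:aprod} and \eqref{eq:bprod} we have $a_nb_n^{r_0}\le C\vartheta^n$ with $\vartheta<1$. Hence
\[
\|a_nb_n^{r_0+1/p}\|_{L^p}\le C\vartheta^n\|b_n\|_{L^1}^{1/p}.
\]
By \eqref{eq:vol} and Remark \ref{rem:interval}, it suffices to show that $b_n\le C(1+|g_n'|)$. This is clear on
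$\Lambda^*$.

On $W^{cs}$, write a unit tangent vector as $\zeta+\zeta'$, where $\zeta$ is tangent to the slice and the $n$-th
iterate of $\zeta'$ has $\dot\lambda_n=0$. Then $\|\dot x_n\|\le L\|\dot y_n\|$. By the forward invariance above, all
iterates of $\zeta'$ up to time $n$ satisfy $L\|(\dot\lambda_j,\dot x_j)\|\le\|\dot y_j\|$. Thus
$\|\dot y_n\|\le\mu_{s,1}^n\|\dot y_0\|\le1$. It follows that $\zeta'$, its $n$-th iterate and $\zeta$ are bounded,
which proves the claim.

On $W^{cu}$ we use the same decomposition along the backward chain. Now $\dot\lambda_n=0$ places the $n$-th vector in
the cone $L\|(\dot\lambda,\dot y)\|\le\|\dot x\|$. The map $Df$ preserves this cone and expands $\dot x$ in it, so
$\|\dot x_n\|\le\|\dot x_0\|\le1$. We conclude in the same way.
\end{proof}

\section{Optimality}\label{sec:opt}

For the map \eqref{eq:skew}, the functions $w^{cs}$ and $w^{cu}$ depend only on $\lambda$, and are the two components
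of $\chi$. Each has the form
\[
w_\psi=\sum_{j\ge0}A_j\cdot(\psi\circ T^j),\qquad A_j=A\cdot(A\circ T)\cdots(A\circ T^{j-1}),\qquad\|A\|\le\alpha<1.
\]
In this section $T$ acts on $\Lambda$, and $(T,A,\psi)$ is $(g,U^{-1},-U^{-1}\phi_x)$ or
$(g^{-1},S\circ g^{-1},\phi_y\circ g^{-1})$. The normal rate is $a_n=\|A_n\|$. The tangential rates on $\Lambda^*$ and
on the whisker are both comparable to $b_n:=\|DT^n\|$. Indeed, by the assumed domination, the remaining blocks of the
derivative are bounded by $b_n$ times a convergent geometric series. This proves the first assertion of Theorem
\ref{th:opt}.

The lower bounds in that theorem follow from Theorem \ref{th:main}. The upper bounds follow from Remark
\ref{rem:interval} and the next proposition, applied to rational $r$.

\begin{proposition}\label{prop:opt}
Let $r>1$. If $w_\psi\in H^{r,p}$ for a non-meagre set of $\psi\in C^\infty$, then
$\limsup_n\|a_nb_n^r\|_{L^p}^{1/n}\le1$.
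\end{proposition}

We need two lemmas. The first rules out cancellation between returns of a trajectory.

\begin{lemma}\label{lem:bump}
For all $\lambda$ and $n$, and all small $t>0$, there is a smooth $\psi$ supported in $B(T^n\lambda,t)$ such that
\[
\|\psi\|_{C^j}\le C_j\big((n+1)/t\big)^j\quad\text{for all }j\ge0,\qquad\|w_\psi(\lambda)\|\ge a_n(\lambda).
\]
\end{lemma}

\begin{proof}
Let $t_1=t/(n+1)$. Consider the first entry times of the trajectory of $\lambda$ into the balls $\B(T^n\lambda,it_1)$,
$0\le i\le n+1$. They are monotone in $i$ and lie in $\{0,\dots,n\}$, so two consecutive ones have a common value $n_0$.
Put $\lambda'=T^{n_0}\lambda$. The ball $B(\lambda',t_1)$ lies in $B(T^n\lambda,t)$ and is not visited before time $n_0$.
For a scalar function $\varphi$ supported in it and a vector $v$,
\[
w_{\varphi v}(\lambda)=A_{n_0}(\lambda)Kv,\qquad K=\sum_{i\ge0}\varphi(T^i\lambda')A_i(\lambda').
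\]
Since $a_{n_0}\ge a_n$, it suffices to choose $\varphi$ so that $\|K^{-1}\|\le4$.

Fix a large integer $I$, and let $\nu=3(\max\|DT\|)^I\ge3$. There is $t_2\in[\nu^{-I}t_1,t_1]$ such that none of the
distances $d_i=\operatorname{dist}(T^i\lambda',\lambda')$, $1\le i\le I$, lies in $(t_2/\nu,t_2]$. Let $\varphi$ be a
standard bump function with values in $[0,1]$, supported in $B(\lambda',t_2)$ and equal to $1$ on $\B(\lambda',t_2/2)$.

Let $\mathcal I=\{0\le i\le I:d_i\le t_2/\nu\}$. If $i\in\mathcal I$ and $i+i'\le I$, then
$|d_{i+i'}-d_{i'}|\le t_2/3$. So $i'\in\mathcal I$ if and only if $i+i'\in\mathcal I$. Hence $\mathcal I$ consists of
the multiples in $[0,I]$ of some $i_0\ge1$, where $i_0=I+1$ if $\mathcal I=\{0\}$. Summing the geometric series gives
\[
K=(\mathrm{id}-A_{i_0}(\lambda'))^{-1}+O(\alpha^I)+O(C_It).
\]
As $\|\mathrm{id}-A_{i_0}\|\le2$, we get $\|K^{-1}\|\le4$ when $I$ is large and $t$ is small.
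\end{proof}

\begin{lemma}\label{lem:smoothpoly}
Fix $C_1>0$ and $\varepsilon\in(0,1/2)$. For small $\delta$, let $\eta=\delta^\varepsilon$,
$\Omega=\B(\lambda,\delta)$ and $n\le C_1\log(1/\delta)$. Suppose that the lifted sets $T^j\Omega$, $j<n$, have diameter
at most $\eta$. Then, with $k$ and $C$ independent of $\delta$, $\lambda$ and $n$,
\[
E_k(T^n;\Omega)+E_k(A_n;\Omega)\le C\delta^{r+1},\qquad b_n(\lambda)\le C\eta/\delta.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1=2\max\|DT\|$. The derivatives of order $j$ of $T^i$ and $A_i$ are at most $C_j\Gamma_1^{ij}$. Divide
$[0,n]$ into a bounded number of blocks whose lengths $i$ satisfy $\Gamma_1^i\le\eta^{-1/2}$. On balls of radius $\eta$,
the maps $T^i$ and $A_i$ are within $C_j\eta^{j/2}$ of polynomials of degree $j$. Applying Lemma \ref{lem:comp} to each
block, and multiplying the approximations of the matrices, we get
\[
E_k(T^n)+E_k(A_n)\le C\Gamma_1^n\eta^{j/2}.
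\]
For large $j$ this is less than any prescribed power of $\delta$.

Let $\Pi$ be the polynomial that approximates $T^n$. By \eqref{eq:norms}, $\|D\Pi\|\le C\eta/\delta$. The second derivative
of $T^n-\Pi$ is $O(\delta^{-C_2})$, where $C_2\ge2$ is independent of $j$. Choose $j$ so that
$T^n-\Pi=O(\delta^{2C_2})$. A difference quotient with step $\delta^{C_2}$ then shows that $D(T^n-\Pi)(\lambda)=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Fix an integer $k_1>r$. By \eqref{eq:besov} and the Banach--Steinhaus theorem, there is $j_0$ with
$\|\Delta_h^{k_1}w_\psi\|_{L^p}\le C\|h\|^r\|\psi\|_{C^{j_0}}$ for all smooth $\psi$. Put $j_1=j_0+c+1$ and
\[
\mathcal G(\lambda,h)=\sup\big\{\|\Delta_h^{k_1}w_\psi(\lambda)\|:\psi\in C^\infty,\ \|\psi\|_{C^{j_1}}\le1\big\}.
\]
Expanding $\psi$ in its Fourier series, we obtain
\begin{equation}\label{eq:G}
\|\mathcal G(\cdot,h)\|_{L^p}\le C\|h\|^r.
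\end{equation}
This allows us to choose a different forcing for each $(\lambda,h)$.

Let $N$ be large. It is enough to consider points $\lambda$ with $a_N(\lambda)b_N(\lambda)^r>1$. For such a point, let
$\delta$ be the power of $2$ with $1\le\delta b_N(\lambda)<2$. Since $\alpha^{-N/r}<b_N(\lambda)\le\Gamma_1^N$, the number
$\log(1/\delta)$ is comparable to $N$. Moreover $a_N(\lambda)\ge(\delta/2)^r$.

Fix $\varepsilon\in(0,1/2)$, and let $\eta,\Omega,k$ be as in Lemma \ref{lem:smoothpoly}. There is a first $n\le N$ such
that $T^n\Omega$ has diameter greater than $\eta$. Otherwise that lemma would give $1\le\delta b_N(\lambda)\le C\eta$. The
lemma applies to this $n$, and \eqref{eq:remez} has two consequences.
\begin{itemize}
\item The proportion of $\Omega$ that $T^n$ maps into any given ball of radius $\eta^2$ is $O(\eta^{1/k})$.
\item On three quarters of $\Omega$ we have $a_n\ge a_n(\lambda)/C\ge a_N(\lambda)/C$.
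\end{itemize}

Choose $(\omega,h)$ uniformly in $\Omega\times\B(0,\delta)$. For $1\le l\le k_1$, the pair $(\omega,\omega+lh)$ has density
$O(\delta^{-2c})$ on $\Omega\times\B(\lambda,(k_1+1)\delta)$. So, outside an event of probability
$O(\eta^{1/k}\log(1/\delta))=o(1)$, the ball $B(T^n\omega,\eta^2)$ contains none of the points
\[
T^j(\omega+lh),\qquad1\le l\le k_1,\quad j\ge0,\quad\alpha^j\ge\delta^{r+1}.
\]
With probability at least $1/2$, this holds together with $a_n(\omega)\ge a_N(\lambda)/C$.

For such $(\omega,h)$, take $\psi$ from Lemma \ref{lem:bump} at the point $\omega$, with $t=\eta^2$. Then
$\|\psi\|_{C^{j_1}}\le\eta^{-3j_1}$ and $\|w_\psi(\omega)\|\ge a_N(\lambda)/C$. At the other points of the difference we have
$w_\psi(\omega+lh)=O(\delta^{r+1})=o(a_N(\lambda))$. Therefore
\[
a_N(\lambda)b_N(\lambda)^r\le C\delta^{-r}\eta^{-3j_1}\av_{\Omega\times\B(0,\delta)}\mathcal G.
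\]
We take the $L^p$ norm over the points with a given $\delta$, use \eqref{eq:G}, and sum over the $O(N)$ values of $\delta$.
This gives
\[
\|a_Nb_N^r\|_{L^p}\le1+CN\Gamma_1^{3j_1\varepsilon N}.
\]
Since $j_1$ does not depend on $\varepsilon$, the proposition follows.
\end{proof}

\section{Numerical example}\label{sec:num}

The hypotheses of Lemma \ref{lem:CZ} are verified in \cite{CZ} for the rotating H\'enon map, which is analytic and has
$c=1$. For perturbation parameters in $[0.009,0.01]$, the constants computed there are
\[
\xi_{u,2}=2.78624,\quad\mu_{cs,1}=1.14097,\quad\mu_{s,2}=0.0430675,\quad\xi_{cu,1}=0.748463,
\]
and the manifolds are shown to be $C^6$. With these constants, the uniform rate condition stops at
$\log\xi_{u,2}/\log\mu_{cs,1}<7.78$.

Both inequalities of Theorem \ref{th:explicit}(b) hold with $r_0=7.76$. So the invariant circle and its two whiskers belong
to $H^{7.76+1/p,\,p}$ for every $p$. In particular they have eight derivatives in $L^4$. No new bound on the map is needed.

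\appendix

\section{Proof of Lemma \ref{lem:comp}}\label{app:comp}

Let $\tilde F$ and $\tilde G$ be best approximations of degree at most $k$. Since $E_k(G)\le t$, the values of $\tilde G$ on
$X$ lie in the doubled ball $2B$. For fixed $x$, the polynomial $\tilde F(x,\cdot)$ has oscillation at most $Mt+2E_k(F)$ on
$B$. By the equivalence of norms, it has Lipschitz constant at most $C(M+E_k(F)/t)$ on $2B$. This gives
\eqref{eq:almostlip}, and also
\[
\|F(x,G(x))-\tilde F(x,\tilde G(x))\|\le E_k(F)+C\big(M+E_k(F)/t\big)E_k(G).
\]
We conclude by using $E_k(G)\le t$ again, since $\tilde F(x,\tilde G(x))$ has degree at most $k^2$. \qed

\section{Proof of Lemma \ref{lem:fix}}\label{app:fix}

The map $\Psi'(x,b)=(\mathrm{id}-K)^{-1}(\Psi(x,b)-Kb)$ fixes $G(x)$. Its Lipschitz constant in $b$ is at most
$\tau/(1-q)\le1/2$, and $E_k(\Psi')\le E_k(\Psi)/(1-q)$. Let $G_0$ be the center of $B$, and let
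$G_{j+1}=\Psi'(\cdot,G_j)$. These functions stay within $t/2$ of $G$, and hence in $B$. We have
$\|G_i-G\|\le(\tau/(1-q))^i$. Applying Lemma \ref{lem:comp} $i$ times gives $E_{k'}(G_i)\le CE_k(\Psi)$. \qed

\section{Proof of Lemma \ref{lem:CZ}}\label{app:CZ}

The rate conditions of order zero in \cite{CZ} are (A1) with $\xi_{u,1}$ and $\xi_{cu,1}$ replaced by positive constants that
are no larger, computed from interval enclosures. In particular, every matrix in the enclosure of $\partial_xf_x$ over a disc
$\{\lambda\}\times\B_u(R)\times\{y\}$ is invertible. So $f_x$ is injective on each such disc.

Let $\|y\|<R$. On this disc the covering conditions give a homotopy $h_t$ from $f$ to $x\mapsto(\lambda^*,Ax,0)$, where $A$ is
linear and $\|Ax\|>R$ for $\|x\|=R$. During the homotopy the boundary of the disc is mapped outside $D$, and the image of the
disc avoids the face $\{\|y\|=R\}$ of $D$. For $x'\in\B_u(R)$, the Brouwer degree of $\pi_xh_t$ at $x'$ on the set
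$\{\|x\|<R,\ \|\pi_yh_t\|<R\}$ is therefore independent of $t$. At $t=1$ it equals $\pm1$. This gives (A2) for $\|y\|<R$. For
$\|y\|=R$ we pass to the limit, and use again that $f(D)$ avoids that face.

Now fix $y$ and $x'$, and let $x(\lambda)$ be the solution in (A2). The map $\lambda\mapsto f_\lambda(\lambda,x(\lambda),y)$ is
a local diffeomorphism of $\Lambda$, hence onto. The backward cone conditions state that two points of $D$ satisfy
$L\|\Delta(\lambda,x)\|\le\|\Delta y\|$ whenever their images lie in $D$ and satisfy this inequality. For two points with the same
$y$ and the same image $(\lambda',x')$, this forces equality of the points. So the map is injective, which is (A3). \qed

\end{document}
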